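\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\kk{{\mathbf k}}
\newcommand\OO{{\mathcal O}}
\newcommand\pp{{\mathfrak p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Space Lines with a Component of Degree at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

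\begin{abstract}
We prove that a closed embedding $\A^1\hookrightarrow\A^3$ with algebraic coefficients is rectifiable over $\overline{\Q}$ as soon as one of its three components has degree at most four. This covers all such embeddings of degree at most six, as well as Shastri's figure-eight knot, a candidate for a non-rectifiable complex line since 1992. The proof rests on Steinberg relations between dilations of the affine plane, on a patching argument, and on Garland's theorem on $K_2$ of number fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout the text, $\kk=\overline{\Q}\subset\C$ is the field of algebraic numbers. A morphism
\[
\rho\colon\A^1\to\A^3,\qquad t\mapsto(f(t),g(t),h(t)),
\]
is a closed embedding precisely when $t$ is a polynomial in its \emph{components} $f,g,h$. It is \emph{rectifiable} over a given field if some automorphism of $\A^3$ defined over that field transforms it into $t\mapsto(t,0,0)$. The \emph{degree} of $\rho$ is the largest degree of its components.

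\medskip

The following question goes back to Abhyankar \cite{Abh}, who expected a negative answer:
\begin{center}
\textbf{Rectification Problem.} \emph{Over an algebraically closed field, is every closed embedding $\A^1\hookrightarrow\A^3$ rectifiable?}
\end{center}
Dimension three is the critical one. In characteristic zero, lines are rectifiable in $\A^2$ by the Abhyankar--Moh--Suzuki Theorem \cite{AM,Suzuki}, and in $\A^m$ for $m\ge4$ \cite{Kaliman,Srinivas}. In $\A^3$, rectifiability is known for instance for:
\begin{enumerate}
\item embeddings with a component of degree at most $2$, and thus all embeddings of degree at most $4$ (this is elementary, see Lemma~\ref{Lem:Two});
\item Abhyankar's lines $(t^3,t^4,t^5+t)$ and $(t^4,t^5,t^6+t)$, by Craighero \cite{Cra85,Cra88};
\item several families of the form $(t^a,t^b,t^c+t)$, by Bhatwadekar--Roy, Kuroda and Lewis (see \cite{BR,Lewis}).
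\end{enumerate}

In the opposite direction, Shastri \cite{Shastri} showed that every knot type is represented by a real closed embedding, and wrote down the two examples
\[
\begin{array}{rcl}
\rho_3\colon t&\mapsto&(t^3-3t,\ t^4-4t^2,\ t^5-10t),\\
\rho_4\colon t&\mapsto&(t^3-3t,\ t(t^2-1)(t^2-4),\ t^7-42t),
\end{array}
\]
which represent the trefoil and the figure-eight knot. They are not rectifiable over $\R$, and have been regarded as leading candidates for non-rectifiable lines over $\C$ (see for instance \cite[\S3]{FvS}). The closest work to ours is the recent article of Frolov and Dorofeev \cite{FD}, who obtain concrete rectifications, including one of the Chebyshev curve of degrees $(3,5,7)$ \cite[Theorem~9.11]{FD}. The embedding $\rho_4$ is, up to a linear change of coordinates, the first on their list of cases left open \cite[\S0.1, (0.1)]{FD}.

\bigskip

Our main result bounds the degree of one component, and assumes nothing on the degrees or the shape of the other two.

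\begin{theorem}\label{Thm:Main}
Let $\rho=(f,g,h)\colon\A^1_\kk\hookrightarrow\A^3_\kk$ be a closed embedding such that $1\le\deg f\le4$. Then there is an automorphism $\Phi$ of $\A^3_\kk$, of the form
\[
(x,y,z)\mapsto(x,P(x,y,z),Q(x,y,z)),
\]
such that $\Phi\circ\rho$ is given by $t\mapsto(f(t),t,0)$. In particular, $\rho$ is rectifiable over $\kk$.
\end{theorem}

It has the following two consequences.

\begin{theorem}\label{Thm:Six}
Every closed embedding $\A^1_\kk\hookrightarrow\A^3_\kk$ of degree at most $6$ is rectifiable over $\kk$.
\end{theorem}

\begin{theorem}\label{Thm:Eight}
Shastri's figure-eight embedding $\rho_4$ is rectifiable over a number field, and thus over $\C$.
\end{theorem}

\begin{remark}
The scope of these results is as follows.
\begin{enumerate}
\item The embeddings of Theorem~\ref{Thm:Main} can be very knotted: every two-bridge knot has a polynomial parametrisation with a cubic component \cite{KP}. The theorem also applies to $\rho_3$; we claim no novelty for this single example.
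\item The proof uses in an essential way that the coefficients are algebraic. It does not treat transcendental coefficients, and gives no bound on the degree of $\Phi$.
\item The ideal $I\subset\C[x,y,z]$ of a space line defines the algebras $\C[x,y,z,T][I/T^m]$, $m\geq 1$, which Asanuma \cite{Asanuma} proved to be stably polynomial. Those coming from Shastri's embeddings have been proposed as counterexamples to cancellation (see \cite{ADWW}). For a rectifiable line they are polynomial rings, so Theorem~\ref{Thm:Eight} rules out the ones attached to $\rho_4$ over $\C$.
\end{enumerate}
\end{remark}

To prove Theorem~\ref{Thm:Main}, we view the curve as a point of degree $\deg f$ in the affine plane over $\kk(x)$. It is easy to move this point to a standard position, and the whole difficulty is to remove the poles in $x$ of the automorphism that does so. The normal form of Section~\ref{Sec:Pairs} lets us remove any single pole by a \emph{dilation}, that is, a conjugate of $(y,z)\mapsto(\mu y,z)$ fixing the point. Since dilations do not commute, removing one pole alters the others. We show in Section~\ref{Sec:Dilations}, using an arithmetic fact proved in Section~\ref{Sec:Units}, that up to polynomial homotopy the dilations generate a nilpotent group of class at most two. This is enough to remove all poles at once (Section~\ref{Sec:Proof}).

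\section{Generating pairs}\label{Sec:Pairs}
\subsection{Notation}
We fix a polynomial $f\in\kk[t]$ of degree $n\ge1$, write $x=f$, and put
\[
R=\kk[x]\subset A=\kk[t],\qquad K=\kk(x)\subset L=\kk(t).
\]
The $R$-module $A$ is free, with basis $1,t,\dots,t^{n-1}$. For $c\in\kk$, we denote by $R_c$ the localisation of $R$ at $(x-c)$, and by $A(c)$ the $n$-dimensional $\kk$-algebra $A/(x-c)A$. Elements of $K$ are always evaluated as functions of $x$.

For a domain $D$, the group $\Aut(\A^2_D)$ consists of the polynomial maps in the variables $y,z$, with coefficients in $D$, that have an inverse of the same kind. It acts on the pairs of elements of any $D$-algebra.

\begin{definition}
A pair $(g,h)$ of elements of $A$ is a \emph{generating pair} if $R[g,h]=A$. Two pairs are \emph{equivalent} if they lie in the same orbit of $\Aut(\A^2_R)$. We write $o=(t,0)$.
\end{definition}

Theorem~\ref{Thm:Main} says that, for $n\le4$, every generating pair is equivalent to $o$.

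\begin{lemma}\label{Lem:Two}
If $n\le2$, every generating pair $(g,h)$ is equivalent to $o$.
\end{lemma}
\begin{proof}
If $n=1$, then $A=R$ and a translation suffices. If $n=2$, the classes of $g,h$ in $A/R\simeq R$ have no common zero $c$, as otherwise both $g$ and $h$ would be constant in $A(c)$. An element of $\GL_2(R)$, followed by a translation, thus sends $(g,h)$ onto $o$.
\end{proof}

For the rest of this section, we assume that $n\in\{3,4\}$. Affine changes of $t$ and $x$ do not affect our problem, so we may suppose that
\[
f=t^3+a_1t\quad\text{or}\quad f=t^4+a_2t^2+a_1t,\qquad a_1,a_2\in\kk.
\]
The polynomial $f$ is even exactly when $n=4$ and $a_1=0$.

\begin{definition}
An element $g\in A$ is \emph{good} if, for each $c\in\kk$, the subalgebra of $A(c)$ generated by $g$ has codimension at most $1$.
\end{definition}

\begin{lemma}\label{Lem:Good}
Let $(g,h)$ be a generating pair.
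\begin{enumerate}
\item\label{Good1} For each $c\in\kk$, the element $h+\kappa g$ generates the algebra $A(c)$ for all but finitely many $\kappa\in\kk$.
\item\label{Good2} If $g$ is good, then $A/R[g]$ is a torsion $R$-module. It is generated by the class of $h$, and also by the class of $t$.
\item\label{Good3} The pair $(g,h)$ is equivalent to a pair whose first entry is good.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{Good1}: A polynomial generates $A(c)$ if and only if it separates the distinct roots of $f-c$ and its derivative vanishes at no multiple root. As $g$ and $h$ together generate $A(c)$, each of these finitely many conditions holds for $g$ or for $h$, and thus fails for at most one $\kappa$.

\eqref{Good2}: The reduction of $A/R[g]$ modulo $x-c$ is $A(c)/\kk[g]$, which has dimension at most $1$. When it is non-zero, so is the class of $h$, since $\kk[g,h]=A(c)$. By Nakayama's Lemma, $h$ generates $A/R[g]$. The same applies to the generating pair $(g,t)$. Finally, the rank $[K(g):K]$ of $R[g]$ divides $n$ and is at least $n-1$, so it is equal to $n$.

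\eqref{Good3}: By \eqref{Good1}, we may assume that $h$ generates $A(0)$, so that $A/R[h]$ is torsion. There is then a finite set $S\subset\kk$ such that, for $c\notin S$, the algebra $A(c)$ is isomorphic to $\kk^n$ and generated by $h$. Let $\Psi\simeq\A^n_\kk$ be the space of polynomials of degree $<n$ in one variable. Consider the closed set $Y\subset\A^1_\kk\times\Psi$ of those $(c,\psi)$ for which $g+\psi(h)$ generates a subalgebra of codimension at least $2$ in $A(c)$.

For $c\notin S$, the map $\psi\mapsto g+\psi(h)$ is an affine isomorphism $\Psi\to\kk^n$. It identifies the fibre $Y_c$ with the set of tuples having at most $n-2$ distinct entries, so $\dim Y_c=n-2$. For $c\in S$, we have $Y_c\ne\Psi$, by \eqref{Good1} applied to $(h,g)$. Hence $\dim Y\le n-1$, and $g+\psi(h)$ is good for a general $\psi$.
\end{proof}

\subsection{Quadratic polynomials}
The bound $n\le4$ is needed for the next lemma, which says that the plane curve $t\mapsto(f(t),(t-b)^2)$ has a single double point.

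\begin{lemma}\label{Lem:Quadratic}
Write $\eta_b=(t-b)^2$ for $b\in\kk$.
\begin{enumerate}
\item\label{Quad1} There is a non-constant rational function $p$, regular on $\kk^*$, such that $A/R[\eta_b]\simeq R/(x-p(b))$ for each $b\in\kk^*$.
\item\label{Quad2} If $f$ is not even, then $\dim_\kk A/R[\eta_0]\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A=\kk[\eta_b]\oplus(t-b)\kk[\eta_b]$. Taylor's formula gives $f=\phi_b(\eta_b)+(t-b)\chi_b(\eta_b)$, where
\[
\begin{array}{lll}
\phi_b(z)=3bz+f(b),&\chi_b(z)=z+f'(b),&\text{if }n=3,\\
\phi_b(z)=z^2+(6b^2+a_2)z+f(b),\quad&\chi_b(z)=4bz+f'(b),\quad&\text{if }n=4.
\end{array}
\]
Hence $R[\eta_b]=\kk[\eta_b]\oplus(t-b)\chi_b(\eta_b)\kk[\eta_b]$, which has codimension $\deg\chi_b\le1$ in $A$ whenever $\chi_b\neq0$. This proves \eqref{Quad2}.

For $b\ne0$, the polynomial $\chi_b$ has a single root $r(b)$, and $R[\eta_b]=\kk+(\eta_b-r(b))A$. Put $p(b)=\phi_b(r(b))$. Then $x-p(b)\in(\eta_b-r(b))A$, so $x-p(b)$ annihilates the one-dimensional space $A/R[\eta_b]$. The leading term of $p$ at infinity is $-8b^3$ if $n=3$ and $-4b^4$ if $n=4$, so $p$ is not constant.
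\end{proof}

\subsection{A normal form}
\begin{proposition}\label{Prop:Normal}
Every generating pair is equivalent to a pair $(g,w)$ where, for some $\theta\in R$,
\[
w=\begin{cases}t^2+\theta t&\text{if $f$ is not even,}\\ t+\theta t^2&\text{if $f$ is even.}\end{cases}
\]
Moreover, every $w$ of this form is good.
\end{proposition}
\begin{proof}
Let $(g,h)$ be a generating pair.

$(a)$ Suppose that $f$ is not even. By Lemma~\ref{Lem:Good}, we may assume that $g$ is good, and then $h-t^2\in\theta t+R[g]$ for some $\theta\in R$. A triangular automorphism sends $(g,h)$ onto $(g,t^2+\theta t)$.

$(b)$ Suppose that $f$ is even, and put $B=\kk[t^2]=R\oplus Rt^2$. We write each $u\in A$ as $u_0+tu_1$ with $u_0,u_1\in B$, and call $u_1$ its odd part. Since $B+t(g_1B+h_1B)$ is a subring containing $R$, $g$ and $h$, the elements $g_1,h_1$ are coprime in $B$.

We claim that if $g_1\neq0$ and $r\in B$, then $(g,h)$ is equivalent to a pair with odd parts $(g_1,h_1+rg_1)$. The degree of $t^2g_1^2$ is congruent to $2$ modulo $4$, so its class in $B/R\simeq R$ is non-zero. Let $S\subset\kk$ be the finite set of zeros of this class. Replacing $h$ with $h+\kappa g$ and $r$ with $r-\kappa$, we may assume that $h$ generates $A(c)$ for each $c\in S$ (Lemma~\ref{Lem:Good}\eqref{Good1}). The module $A/R[h]$ is then annihilated by some $\nu\in R$ having no zero in $S$. As $\nu t^2\in R[h]$, we may add to $g$ a general scalar multiple of $\nu t^2$. This does not change $g_1$, and ensures that the class of $g_0$ in $B/R$ has no zero in $S$. Therefore
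\[
B=R+Rg_0+Rt^2g_1^2.
\]
The odd parts of $g,g^2,g^3$ are $g_1$, $2g_0g_1$ and $(3g_0^2+t^2g_1^2)g_1$. Moreover $g_0^2\in R+Rg_0$, because $B$ is free of rank two over $R$. Some element of $R[g]$ thus has odd part $rg_1$, and adding it to $h$ proves the claim.

The Euclidean algorithm in $B$ now gives an equivalent pair whose second entry has odd part $1$. Subtracting an element of $R$ turns this entry into $t+\theta t^2$.

$(c)$ For $c\in\kk$, let $w_c\in\kk[t]$ be obtained from the expression of $w$ by replacing $\theta$ with the constant $\theta(c)$. Then $w$ and $w_c$ have the same class in $A(c)$. Either $w_c=t$, or $\kk[w_c]=\kk[\eta_b]$ for some $b\in\kk$, which is non-zero when $f$ is even. By Lemma~\ref{Lem:Quadratic}, we have $\dim_\kk A/R[w_c]\le1$. Hence $w$ is good.
\end{proof}

\section{Steinberg relations between $S$-units}\label{Sec:Units}
Let $F$ be a number field. By Matsumoto's Theorem \cite[\S11]{Milnor}, the group $K_2(F)$ is the quotient of $F^*\otimes_\Z F^*$ by the subgroup generated by the elements $u\otimes(1-u)$, $u\neq0,1$. By Garland's Theorem \cite{Garland}, \emph{$K_2(F)$ is a torsion group}. We need a version of this fact in which all relations stay inside one finitely generated group. The argument is a rational variant of the one of Bass and Tate \cite[Chapter~II]{BassTate}; we give it in full, in the form that we use.

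For a subgroup $U\subset F^*$, we denote by $Q(U)$ the quotient of the $\Q$-vector space $\Lambda^2(U\otimes\Q)$ by the span of the elements $u\wedge(1-u)$ such that $u\in U$ and $1-u\in U$.

\begin{proposition}\label{Prop:Units}
Every finite subset of $F^*$ is contained in a finitely generated subgroup $U\subset F^*$ with $Q(U)=0$.
\end{proposition}
\begin{proof}
Let $\pp_1,\pp_2,\dots$ be the maximal ideals of the ring of integers $\OO_F$, listed by non-decreasing norm. Let $U_j\subset F^*$ be the finitely generated group of elements that are units outside $\pp_1,\dots,\pp_j$. The direct limit of the finite-dimensional spaces $Q(U_j)$ is $Q(F^*)$, which is a quotient of $K_2(F)\otimes\Q=0$. It thus suffices to prove that $Q(U_{j-1})\to Q(U_j)$ is surjective for all large $j$, as this forces $Q(U_j)=0$ for $j$ large enough.

\emph{Small generators.} Let $e_1,\dots,e_d$ be a $\Z$-basis of $\OO_F$. Write $\|a\|$ for the largest absolute value of a conjugate of $a\in F$, so that $|\Nm(a)|\le\|a\|^d$, and put $C=\sum\|e_i\|\ge1$. For a real number $X>0$, there are more than $X^d$ elements $\sum m_ie_i$ with integers $0\le m_i\le X$, and the difference $a$ of two of them satisfies $\|a\|\le CX$. In particular, each $\pp_i$ contains an element $v_i\neq0$ with $\|v_i\|\le C\Nm(\pp_i)^{1/d}$, and then $(v_i)=\pp_i\mathfrak a_i$ with $\Nm(\mathfrak a_i)\le C^d$.

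Fix $i_0$ such that $\Nm(\pp_i)>C^d$ for $i>i_0$, and fix a finite generating set of $U_{i_0}$ contained in $\OO_F$. Together with the $v_i$ for $i_0<i<j$, this set generates $U_{j-1}$. Write $\pp=\pp_j$ and $q=\Nm(\pp)$. For $j$ large, the group $U_{j-1}$ is therefore generated by elements $v\in\OO_F$ with $\|v\|\le Cq^{1/d}$, and moreover $(2C^3)^d<q^{1/2}$. We fix such a $j$.

\emph{Reduction.} Put $V=U_{j-1}\otimes\Q$, so that $\Lambda^2(U_j\otimes\Q)=\Lambda^2V\oplus(V\wedge v_j)$. Call $u\in U_{j-1}$ \emph{special} if $1-u\in U_j\setminus U_{j-1}$. In this case, $u\wedge(1-u)$ is congruent to a non-zero multiple of $u\wedge v_j$ modulo $\Lambda^2V$. It remains to see that the special elements span $V$. So let $\phi\colon U_{j-1}\to\Q$ be a homomorphism vanishing on them; we show that $\phi=0$. We first observe, for $a,b\in\OO_F\cap U_{j-1}$, that
\begin{equation}\label{Eq:Small}\tag{$\star$}
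a\equiv b\!\!\pmod\pp\ \text{ and }\ \|a-b\|\le2C^3q^{3/(2d)}\quad\Longrightarrow\quad\phi(a)=\phi(b).
\end{equation}
Indeed, $|\Nm(a-b)|<q^2$. If $a\neq b$, then $(a-b)=\pp\mathfrak a$ with $\Nm(\mathfrak a)<q$, so $a/b$ is special.

\emph{Conclusion.} Let $\Sigma$ be the set of non-zero $a\in\OO_F$ with $\|a\|\le Cq^{1/(2d)}$. These satisfy $|\Nm(a)|<q$, so $\Sigma\subset U_{j-1}$. Let $r\in(\OO_F/\pp)^*$. The pigeonhole principle, applied to $(a,b)\mapsto a-rb\in\OO_F/\pp$ with $X=q^{1/(2d)}$, gives $a,b\in\Sigma\cup\{0\}$, not both zero, with $a\equiv rb$. As $\Sigma\cap\pp=\emptyset$, neither is zero. Put $\bar\phi(r)=\phi(a)-\phi(b)$.

Applying \eqref{Eq:Small} to congruences $ab'\equiv a'b$ between products of two elements of $\Sigma$ shows that $\bar\phi$ is well defined. Applying it to congruences $aa'b''\equiv bb'a''$ between products of three elements shows that $\bar\phi$ is a homomorphism. Since $(\OO_F/\pp)^*$ is finite, $\bar\phi=0$. Finally, let $v$ be one of the above generators, and choose $a,b\in\Sigma$ with $a\equiv vb$. Then \eqref{Eq:Small} gives $\phi(v)=\phi(a)-\phi(b)=0$.
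\end{proof}

\section{Dilations of the affine plane}\label{Sec:Dilations}
In this section, $n\ge1$ is arbitrary. We consider the groups
\[
G=\Aut(\A^2_K),\qquad G_c=\Aut(\A^2_{R_c}),\qquad H=\{\varphi\in G\mid\varphi(o)=o\}.
\]
Each element of $G$ belongs to $G_c$ for all but finitely many $c\in\kk$, and $\bigcap_cG_c=\Aut(\A^2_R)$. We write $\delta_\mu$ for the map $(y,z)\mapsto(\mu y,z)$, and $[a,b]=a^{-1}b^{-1}ab$.

\subsection{Paths and patching}
\begin{definition}
A \emph{path} is an element $\omega=\omega_s$ of $\Aut(\A^2_{K[s]})$ which fixes $o$ and whose value $\omega_0$ at $s=0$ is the identity. We denote by $N\subset H$ the set of all $\omega_1$, where $\omega$ is a path.
\end{definition}

Paths form a group normalised by $H$, so $N$ is a normal subgroup of $H$. If $\omega$ is a path and $\alpha\in K$, then $\omega_{\alpha s}$ is a path, so $\omega_\alpha\in N$. The next lemma is an instance of Quillen's patching argument \cite{Quillen}, which was applied to polynomial automorphisms in \cite{BCW}.

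\begin{lemma}\label{Lem:Patching}
Let $\varphi\in G$. If the coset $\varphi N$ meets $G_c$ for each $c\in\kk$, then it meets $\Aut(\A^2_R)$.
\end{lemma}
\begin{proof}
We argue by induction on the number of $c\in\kk$ with $\varphi\notin G_c$. Given such a $c$, choose a path $\omega$ with $\varphi\omega_1\in G_c$. Then $\omega'_s=\omega_1^{-1}\omega_{1+s}$ is also a path. Let $e\in R\setminus\{0\}$ be a common denominator of the coefficients of $\omega$, $\omega'$ and their inverses. As $\omega_0=\omega'_0=\mathrm{id}$, both $\omega_{es}$ and $\omega'_{es}$ belong to $\Aut(\A^2_{R[s]})$.

By the Chinese Remainder Theorem, there is $\alpha\in R$ with $\alpha-1\in eR_c$ and $\alpha\in eR_{c'}$ for all $c'\neq c$. Then $\omega_\alpha\in G_{c'}$ for $c'\ne c$, and $\varphi\omega_\alpha=\varphi\omega_1\omega'_{\alpha-1}\in G_c$. We conclude by applying the induction hypothesis to $\varphi\omega_\alpha\in\varphi N$.
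\end{proof}

\subsection{The Steinberg relation}
We use the simplest case of the lifting of automorphisms to an affine modification \cite{KZ}.

\begin{lemma}\label{Lem:Lift}
Let $\OO$ be a discrete valuation ring with uniformiser $\pi$, and let $u\in\Aut(\A^2_\OO)$ be congruent to the identity modulo $\pi$. Then $\delta_\pi^{-1}u\delta_\pi\in\Aut(\A^2_\OO)$, and its reduction modulo $\pi$ has the form $(y,z)\mapsto(y+q(z),z)$.
\end{lemma}
\begin{proof}
If $u=(y+\pi P,z+\pi Q)$, then $\delta_\pi^{-1}u\delta_\pi=(y+P(\pi y,z),z+\pi Q(\pi y,z))$. The same computation applies to $u^{-1}$.
\end{proof}

\begin{definition}
A \emph{dilation} is a homomorphism $\sigma\colon K^*\to H$ of the form $\sigma(\mu)=\psi^{-1}\delta_\mu\psi$, where $\psi\in G$ satisfies $\psi(o)\in\{0\}\times L$.
\end{definition}

\begin{lemma}\label{Lem:Steinberg}
For any dilations $\sigma,\tau$ and any $\mu\in K\setminus\{0,1\}$, we have
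\[
[\sigma(\mu),\tau(1-\mu)]\in N.
\]
\end{lemma}
\begin{proof}
The formula
\[
\gamma_s=\sigma(s)^{-1}\tau(1-s)^{-1}\sigma(s)\tau(1-s)
\]
defines an automorphism of the plane over $K[s,\frac1s,\frac1{1-s}]$ which fixes $o$. Write $\sigma(s)=\psi^{-1}\delta_s\psi$, with $\psi(o)=(0,w)$. Over the local ring of $K[s]$ at $s=0$, the map $\tau(1-s)$ is an automorphism congruent to the identity. Lemma~\ref{Lem:Lift}, applied to $u=\psi\tau(1-s)^{-1}\psi^{-1}$, shows that $\gamma$ is an automorphism over this local ring, and that $\psi\gamma_0\psi^{-1}=(y+q(z),z)$ for some $q\in K[z]$. Exchanging the roles of $\sigma(s)$ and $\tau(1-s)$, we see that $\gamma^{-1}$ is an automorphism over the local ring at $s=1$. Hence $\gamma\in\Aut(\A^2_{K[s]})$.

Now $\gamma_0^{-1}\gamma_s$ is a path, so $\gamma_0^{-1}\gamma_\mu\in N$. As $\gamma_0$ fixes $o$, we have $q(w)=0$. Thus $\psi^{-1}\circ(y+sq(z),z)\circ\psi$ is a path too, and $\gamma_0\in N$.
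\end{proof}

\subsection{The group generated by dilations}
In this subsection we compute in $H/N$. For $\mu\in K^*$, let $M_\mu\subset H/N$ be the subgroup generated by the elements $\sigma(\mu)$, where $\sigma$ runs over all dilations. It is a normal subgroup, since a conjugate of a dilation by an element of $H$ is a dilation. For a subgroup $D\subset K^*$, let $M_D$ be the group generated by the $M_\mu$ with $\mu\in D$. We put $\Gamma=M_{K^*}$.

Write $\lambda\perp\mu$ if $M_\lambda$ and $M_\mu$ commute elementwise. This relation is symmetric. For a given element of $\Gamma$, the set of $\mu$ such that $M_\mu$ centralises it is a subgroup of $K^*$; in particular, so is $\{\mu\mid\lambda\perp\mu\}$. Lemma~\ref{Lem:Steinberg} and the identity $-\mu=(1-\mu)/(1-\mu^{-1})$ give
\begin{equation}\label{Eq:Perp}\tag{$\diamondsuit$}
\mu\perp1-\mu\quad(\mu\neq0,1),\qquad\qquad\mu\perp-\mu\quad(\mu\neq0).
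\end{equation}

\begin{proposition}\label{Prop:Constants}
The group $M_{\kk^*}$ is abelian.
\end{proposition}
\begin{proof}
$(a)$ \emph{For $\lambda\in\kk^*$, we have $\lambda\perp\lambda$.} Write $\lambda=\nu^2=(-\nu)^2$ and use $\nu\perp-\nu$. Each $M_\lambda$ is thus an abelian normal subgroup.

$(b)$ \emph{For a root of unity $\zeta$ and $\lambda\in\kk^*$, we have $\zeta\perp\lambda$.} Choose $r\geq 1$ and $\nu\in\kk^*$ with $\zeta^r=1$ and $\nu^r=\lambda$. For dilations $\sigma,\tau$, the commutator $[\sigma(\zeta),\tau(\nu)]$ lies in $M_\zeta\cap M_\nu$, so it commutes with $\sigma(\zeta)$ and $\tau(\nu)$ by $(a)$. Hence
\[
[\sigma(\zeta),\tau(\lambda)]=[\sigma(\zeta),\tau(\nu)]^r=[\sigma(\zeta^r),\tau(\nu)]=1.
\]

$(c)$ \emph{If $\nu\in\kk^*$ and $\nu^r\neq1$, where $r\ge1$, then $\nu\perp1-\nu^r$.} For each $r$-th root of unity $\zeta$, we have $\zeta\nu\perp1-\zeta\nu$, so $\nu\perp1-\zeta\nu$ by $(b)$. The product of the elements $1-\zeta\nu$ is $1-\nu^r$.

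$(d)$ Let $\lambda,\lambda'\in\kk^*$. By Proposition~\ref{Prop:Units}, they lie in a finitely generated group $U\subset\kk^*$ with $Q(U)=0$. Let $D\subset\kk^*$ be the group of elements having a positive power in $U$. It is divisible, and isomorphic to $\Q/\Z\oplus\Q^e$ for some integer $e$. Each of these $e+1$ summands $D'$ is an increasing union of cyclic groups, so $M_{D'}$ is an abelian normal subgroup, by $(a)$. By Fitting's Theorem, a product of finitely many abelian normal subgroups is nilpotent. Hence $M=M_D$ is nilpotent.

Put $M'=[M,M]$ and $M''=[M,M']$. For dilations $\sigma,\tau$, the map
\[
D\times D\to M'/M'',\qquad(\nu,\nu')\mapsto[\sigma(\nu),\tau(\nu')],
\]
is bimultiplicative, and it is alternating by $(a)$. It therefore factors through $\Lambda^2_\Z D$, which is equal to $\Lambda^2(U\otimes\Q)$ because $D$ is divisible. As $Q(U)=0$, this abelian group is generated by the elements $\frac1r(u\wedge(1-u))=\nu\wedge(1-\nu^r)$, where $u,1-u\in U$ and $\nu^r=u$. By $(c)$, the map is trivial. This holds for all $\sigma,\tau$, so $M'=M''$. Since $M$ is nilpotent, it is abelian, and $\lambda\perp\lambda'$.
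\end{proof}

\begin{proposition}\label{Prop:Central}
Every commutator of $\Gamma$ is central in $\Gamma$. For any dilations $\sigma,\tau$, the symbol $\{\mu,\nu\}=[\sigma(\mu),\tau(\nu)]\in\Gamma$ has the following properties:
\begin{enumerate}
\item\label{Sym1} It is bimultiplicative on $K^*\times K^*$, it is trivial on $\kk^*\times\kk^*$, and $\{\mu,\nu\}=\{\nu,\mu\}^{-1}$.
\item\label{Sym2} If $\ell,\ell'\in R$ have degree one in $x$, with distinct roots $c,c'$, then
\[
\{\ell,\ell'\}=\{\ell,\ell'(c)\}\,\{\ell(c'),\ell'\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma,\tau$ be dilations, let $\lambda\in\kk^*$, and let $\ell\in R$ have degree one. By Proposition~\ref{Prop:Constants}, the element $\xi=[\sigma(\lambda),\tau(\ell)]$ is equal to $[\sigma(\lambda),\tau(\kappa\ell)]$ for each $\kappa\in\kk^*$. So $\xi$ lies in $M_\lambda$ and in all the groups $M_{\kappa\ell}$. By Proposition~\ref{Prop:Constants} and \eqref{Eq:Perp}, it commutes with $M_{\kk^*}$, with $M_{-\ell}$ and with all the groups $M_{1-\kappa\ell}$. The group $K^*$ is generated by $\kk^*$, $-\ell$ and the elements $1-\kappa\ell$, so $\xi$ belongs to the centre $Z$ of $\Gamma$.

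It follows that the image of $M_{\kk^*}$ in $\Gamma/Z$ is central. If $\ell,\ell'$ have degree one, there are $\kappa,\kappa'\in\kk^*$ with $\kappa\ell+\kappa'\ell'\in\{0,1\}$, whence $\kappa\ell\perp\kappa'\ell'$. So $\sigma(\ell)$ and $\tau(\ell')$ commute in $\Gamma/Z$, and $\Gamma/Z$ is abelian.

\eqref{Sym1}: Bimultiplicativity holds because commutators are central, and the triviality on constants is Proposition~\ref{Prop:Constants}. By \eqref{Eq:Perp}, we have
\[
1=\{\mu\nu,-\mu\nu\}=\{\mu,-\mu\}\{\mu,\nu\}\{\nu,\mu\}\{\nu,-\nu\}=\{\mu,\nu\}\{\nu,\mu\}.
\]

\eqref{Sym2}: We have $\ell/\ell(c')+\ell'/\ell'(c)=1$, as one sees by evaluating at $c$ and $c'$. Hence $\{\ell/\ell(c'),\ell'/\ell'(c)\}=1$, and we expand using \eqref{Sym1}.
\end{proof}

\section{Removing poles and the proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}
\subsection{Removing several poles at once}
\begin{definition}
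A dilation $\tau$ is \emph{simple with pole $p\in\kk$} if, for each $c\in\kk$ and each $\mu\in R_c^*$, we have $\tau(\mu)\in G_c$ as soon as $c\neq p$ or $\mu(c)=1$.
\end{definition}

We denote by $\overline H_c$ the image of $H\cap G_c$ in $H/N$.

\begin{lemma}\label{Lem:Support}
Let $\sigma,\tau$ be simple dilations with distinct poles, let $\lambda\in\kk^*$ and let $\ell\in R$ have degree one. Then $\{\ell,\lambda\}$ and $\{\lambda,\ell\}$ belong to $\overline H_c$ whenever $\ell(c)\neq0$.
\end{lemma}
\begin{proof}
By Proposition~\ref{Prop:Central}\eqref{Sym1}, the two symbols are inverse to each other, and we may rescale $\ell$ so that $\ell(c)=1$. Then $\sigma(\ell)$ and $\tau(\ell)$ belong to $G_c$. As the poles are distinct, one of $\sigma(\lambda)$, $\tau(\lambda)$ belongs to $G_c$ too. So one of the two symbols is a commutator of elements of $\overline H_c$.
\end{proof}

\begin{proposition}\label{Prop:Poles}
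Let $\varphi\in G$, and let $c_1,\dots,c_m\in\kk$ be distinct points such that $\varphi\in G_c$ for all other $c\in\kk$. Suppose that there are simple dilations $\tau_1,\dots,\tau_m$, with pairwise distinct poles $p_1,\dots,p_m$, such that
\[
p_i\neq c_i\quad\text{and}\quad\varphi\,\tau_i(x-c_i)\in G_{c_i}\qquad\text{for each }i.
\]
Then $\varphi H$ meets $\Aut(\A^2_R)$. In particular, $\varphi(o)$ is equivalent to $o$.
\end{proposition}
\begin{proof}
Put $\ell_i=(x-c_i)/(p_i-c_i)$ and $T_i=\tau_i(\ell_i)$. Since $\tau_i$ is simple and $\ell_i(p_i)=1$, we have
\[
T_i\in G_c\ \text{ for all }c\neq c_i,\qquad\varphi T_i\in G_{c_i}.
\]
We now compute in $H/N$. For $i<j$, Proposition~\ref{Prop:Central}\eqref{Sym2} gives $[T_i,T_j]=\alpha_{ij}\beta_{ij}$, where
\[
\alpha_{ij}=[\tau_i(\ell_i),\tau_j(\ell_j(c_i))],\qquad\beta_{ij}=[\tau_i(\ell_i(c_j)),\tau_j(\ell_j)]
\]
are central in $\Gamma$. By Lemma~\ref{Lem:Support}, we have $\alpha_{ij}\in\overline H_c$ for $c\neq c_i$, and $\beta_{ij}\in\overline H_c$ for $c\neq c_j$. Let $T\in H$ be an element whose class is
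\[
\overline T=T_1\cdots T_m\prod_{i<j}\beta_{ij}^{-1}.
\]
If $c\notin\{c_1,\dots,c_m\}$, then $\overline T\in\overline H_c$. For a given index $r$, moving $T_r$ to the left yields
\[
\overline T=T_r\cdot\prod_{i\neq r}T_i\cdot\prod_{i<r}\alpha_{ir}\cdot\prod_{i<j,\ j\neq r}\beta_{ij}^{-1}\ \in\ T_r\overline H_{c_r}.
\]
The coset $\varphi TN$ therefore meets $G_c$ for every $c\in\kk$. By Lemma~\ref{Lem:Patching}, it meets $\Aut(\A^2_R)$.
\end{proof}

\subsection{Application to generating pairs}
For polynomials $W,V$ in one variable over $K$, we define $E_W,F_V\in G$ by
\[
E_W(y,z)=(y,z+W(y)),\qquad F_V(y,z)=(y-V(z),z).
\]

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
By Lemma~\ref{Lem:Two} and Proposition~\ref{Prop:Normal}, we may assume that $n\in\{3,4\}$ and that our generating pair is $(g,w)$, where $w=W(t)$ is good and $W\in R[y]$ is equal to $y^2+\theta y$ (if $f$ is not even) or to $y+\theta y^2$ (if $f$ is even). We have to show that $(g,w)$ is equivalent to $o$. By Lemma~\ref{Lem:Good}\eqref{Good2}, we have $A/R[w]\simeq R/(\nu)$ for some non-zero $\nu\in R$, and each of $g$ and $t$ generates this module. So there is $a\in R$, coprime to $\nu$, with
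\[
t-ag\in R[w],
\]
and we are free to change $a$ modulo $\nu$.

If $\theta$ is constant, then $\dim_\kk A/R[w]\le1$, by part $(c)$ of the proof of Proposition~\ref{Prop:Normal}. We can then choose $a\in\kk^*$, so $(g,w)$ is equivalent to $(t,w)=E_W(o)$ and we are done. From now on, $\theta$ is not constant.

\emph{Step 1: The choice of $a$.} For $c\in\kk$ with $\theta(c)\neq0$, let $W_c\in\kk[y]$ be obtained from $W$ by setting $x=c$, and put $w_c=W_c(t)$. Then $\kk[w_c]=\kk[\eta_{b(c)}]$, where $b(c)\in\kk^*$ is equal to $-\theta(c)/2$ or to $-1/(2\theta(c))$, according to the form of $W$. By Lemma~\ref{Lem:Quadratic}\eqref{Quad1}, the rational function $\Pi=p\circ b$ is not constant, and
\begin{equation}\label{Eq:Conductor}\tag{$\star\star$}
A/R[w_c]\simeq R/(x-\Pi(c)).
\end{equation}

We replace $a$ with $a+(r_0+r_1x)\nu$, for a general $(r_0,r_1)\in\kk^2$. We claim that $a$ then has simple roots $c_1,\dots,c_m$, that $\theta(c_i)\neq0$, and that the values $p_i=\Pi(c_i)$ are pairwise distinct. Indeed, $a$ never vanishes at a root of $\nu$. Away from these roots, vanishing at a given point defines a line in the plane of parameters $(r_0,r_1)$. Vanishing twice at a given point, or at two given distinct points, defines a single parameter. Now $\theta$ has finitely many roots, and the set of $(c,c')$ with $\Pi(c)=\Pi(c')$ is a curve. The parameters to be avoided thus form a set of dimension at most one, which proves the claim.

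\emph{Step 2: The automorphism $\varphi$.} As $w$ satisfies a monic equation of degree $n$ over $R$, we can write $t-ag=V(w)$, with $V\in R[z]$ of degree $<n$. The element
\[
\varphi=\delta_a^{-1}F_VE_W\in G
\]
satisfies $\varphi(o)=(g,w)$, and belongs to $G_c$ for each $c\notin\{c_1,\dots,c_m\}$.

\emph{Step 3: The dilations.} Write $W_i=W_{c_i}$ and $w_i=w_{c_i}$. By \eqref{Eq:Conductor}, we have $t=V_i(w_i)$ for some $V_i\in\frac1{x-p_i}R[z]$ of degree $<n$. The element $\psi_i=F_{V_i}E_{W_i}$ sends $o$ onto $(0,w_i)$, and thus defines a dilation
\[
\tau_i(\mu)=\psi_i^{-1}\delta_\mu\psi_i=E_{W_i}^{-1}\circ\big(\mu y+(1-\mu)V_i(z),\,z\big)\circ E_{W_i}.
\]
This formula shows that $\tau_i$ is simple with pole $p_i$.

\emph{Step 4: The behaviour at $c_i$.} In $A(c_i)$, we have $w=w_i$ and $t=V(w_i)$. So $w_i$ generates $A(c_i)$. By \eqref{Eq:Conductor}, this implies that $p_i\neq c_i$, and thus that $\psi_i\in G_{c_i}$. It also implies that $1,w_i,\dots,w_i^{n-1}$ is a basis of $A(c_i)$. Since $V(w_i)=t=V_i(w_i)$ in $A(c_i)$, the polynomials $V$ and $V_i$ are congruent modulo $x-c_i$. So are $W$ and $W_i$. Hence $u=F_VE_W\psi_i^{-1}\in G_{c_i}$ is congruent to the identity modulo $x-c_i$. As $a$ is a uniformiser of $R_{c_i}$, Lemma~\ref{Lem:Lift} gives
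\[
\varphi\,\tau_i(x-c_i)=(\delta_a^{-1}u\,\delta_a)\,\delta_{(x-c_i)/a}\,\psi_i\in G_{c_i}.
\]

Proposition~\ref{Prop:Poles} now shows that $(g,w)=\varphi(o)$ is equivalent to $o$, which provides $\Phi$. Finally, $t\mapsto(f(t),t,0)$ is rectified by $(x,y,z)\mapsto(y,x-f(y),z)$.
\end{proof}

\section{Embeddings of small degree and the proofs of Theorems~\ref{Thm:Six} and~\ref{Thm:Eight}}
\begin{proof}[Proof of Theorem~$\ref{Thm:Six}$]
Some non-trivial linear combination of the three components has no term in $t^5$ or $t^6$. After a linear change of coordinates, the first component thus has degree at most $4$. If it is not constant, Theorem~\ref{Thm:Main} applies. Otherwise the line lies in a plane, and we conclude by the Abhyankar--Moh--Suzuki Theorem \cite{AM,Suzuki}: in characteristic zero, every closed embedding $\A^1\hookrightarrow\A^2$ is transformed into $t\mapsto(t,0)$ by an automorphism of $\A^2$.
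\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Eight}$]
We first check that $\rho_4=(x,g,h)$ is a closed embedding. Using $t^3=x+3t$, we find
\[
g=xt^2-2t-2x,\qquad h-6g-21x=(x^2-3)\,t.
\]
The element $u=g+2x=xt^2-2t$ satisfies
\[
xu^2-(3x^2+4)u+4x^3=\big((x^2-3)^2-1\big)\,t.
\]
Hence $t\in\Z[x,g,h]$. As the first component has degree $3$, Theorem~\ref{Thm:Main} applies. The finitely many coefficients of the rectifying automorphism and of its inverse lie in a number field.
\end{proof}

\begin{remark}
This number field has no real embedding, since $\rho_4(\R)\subset\R^3$ is knotted. In particular, Theorem~\ref{Thm:Main} fails if $\kk$ is replaced with the field of real algebraic numbers.
\end{remark}

\begin{question}
Is every closed embedding $\A^1_\kk\hookrightarrow\A^3_\kk$ whose components have degrees $5$, $6$ and $7$ rectifiable? Does Theorem~$\ref{Thm:Six}$ hold for arbitrary complex coefficients?
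\end{question}

\end{document}
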